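\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The spectral type of Heisenberg translation flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectral type of Heisenberg translation flows, the lifts of translation flows to prequantum circle bundles, on every translation surface and in almost every direction. A function with zero mean along the fibers has decaying correlations if and only if it comes from Heisenberg nilmanifolds. The rest of the relative spectrum is purely singular continuous. In particular, in genus at least two almost no such flow is relatively mixing, contrary to the main theorem of Arana-Herrera, Athreya, and Forni. We prove what holds in its place: relative weak mixing in every direction, and power savings for twisted ergodic integrals and averaged correlations in almost every direction.
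\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Motivation.}
Let $(M,\omega)$ be a closed connected translation surface with area form $\eta$. A \textit{Heisenberg circle bundle} $C\to M$ of wavelength $\hbar>0$ is the unit circle bundle of a Hermitian line bundle with a unitary connection of curvature $\hbar^{-1}\eta$. Lift the unit vector field of direction $\theta$ using the connection, and add $c$ times the generator of the fibers. The result generates a volume-preserving flow $\Phi^{\theta,c}$ on $C$.

Arana-Herrera, Athreya, and Forni \cite{AAF} introduced these \textit{Heisenberg translation flows} as prequantizations of translation flows. Over a torus they are Heisenberg nilflows. These have Lebesgue spectrum on $L^2_*(C)$, the space of square-integrable functions with zero mean on almost every fiber. In particular they are \textit{relatively mixing}: correlations of functions in $L^2_*(C)$ tend to zero. The basic question is how much of this survives in higher genus.\\

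\paragraph*{\bf Shearing and splitting}
The main theorem of \cite{AAF}, Theorem 1.1 there, asserts relative mixing for every surface, bundle, and direction. Absolute continuity of the spectrum on $L^2_*(C)$ is deduced in \cite[\S4]{AAF}. The proof pushes a transverse segment by the flow and shows that it is sheared along the fibers, by solving a differential equation along the segment.

In higher genus this step fails. By time $t$ the cone points have typically split the segment into a number of pieces comparable to $t$, and the function being differentiated jumps from one piece to the next. These jumps are omitted in \cite[\S3]{AAF}, and they are of the same order as the shear. Example \ref{ex:slit} below is an elementary counterexample to the theorem. The goal of this paper is to find the correct statement.\\

\paragraph*{\bf Main results}
We prove the following for every surface of genus at least two and every bundle.
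\begin{enumerate}
\item \textit{Spectral type:} In almost every direction the spectrum on $L^2_*(C)$ is Lebesgue on an explicit subspace, usually zero, and singular continuous on its complement; see Theorem \ref{thm:main}.
\item \textit{Relative weak mixing:} In every direction the spectrum on $L^2_*(C)$ is continuous; see Theorem \ref{thm:weak}.
\item \textit{Power savings:} In almost every direction twisted ergodic averages and averaged correlations decay polynomially; see Theorem \ref{thm:power}.
\end{enumerate}

\subsection{Relative mixing and spectra.}
Let $E_n\subseteq L^2(C)$ be the $n$-th Fourier mode along the fibers. It is the space of sections of a line bundle over $M$. Suppose $M$ is a translation cover of a torus and this line bundle is pulled back from the torus. Then $E_n$ contains the pulled back sections, which are functions on a Heisenberg nilmanifold. Let $\cN\subseteq L^2_*(C)$ be the closed span of all such functions; see Definition \ref{def:nil}. Our main result says that there is no other source of decay.

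\begin{theorem}\label{thm:main}
Let $C\to M$ be a Heisenberg circle bundle over a translation surface of genus at least two. For almost every $\theta$, every $c\in\R$, and every $f\in L^2_*(C)$, the following are equivalent:
\begin{enumerate}
\item $\langle f\circ\Phi^{\theta,c}_t,f\rangle\to0$ as $t\to\infty$;
\item the spectral measure of $f$ is absolutely continuous;
\item $f\in\cN$.
\end{enumerate}
The spectrum is Lebesgue on $\cN$ and purely singular continuous on $L^2_*(C)\ominus\cN$.
\end{theorem}

In genus at least two $\cN$ contains no entire Fourier mode, so we obtain:

\begin{corollary}\label{cor:main}
In this setting, for almost every $\theta$, the flows $\Phi^{\theta,c}$ are not relatively mixing, and every $E_n$ with $n\ne0$ has a singular continuous component. If $M$ is not a translation cover of a torus, then the spectrum on $L^2_*(C)$ is purely singular continuous and no non-zero function in $L^2_*(C)$ has decaying correlations.
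\end{corollary}

This answers negatively the question of Lebesgue spectrum in \cite[\S4]{AAF}. Some directions must be excluded, since completely periodic directions have absolutely continuous spectrum on $L^2_*(C)$; see \eqref{eq:cyl}. We do not classify the exceptional directions.

\subsection{Decay in the mean.}
Although correlations need not decay, their averages do.

\begin{theorem}\label{thm:weak}
For every translation surface, every Heisenberg circle bundle, and all $\theta$ and $c$, the flow $\Phi^{\theta,c}$ has no eigenfunction in $L^2_*(C)$. Equivalently,
\[
\lim_{T\to\infty}\frac1T\int_0^T\big|\langle f\circ\Phi^{\theta,c}_t,g\rangle\big|^2\,dt=0\qquad\text{for all } f\in L^2_*(C),\ g\in L^2(C).
\]
\end{theorem}

In \cite[Corollary 1.2]{AAF}, minimality, ergodicity, unique ergodicity, and weak mixing are lifted from $M$ to $C$. That proof uses mixing only through time averages of correlations, so Theorem \ref{thm:weak} can be substituted there.

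Give $C$ the metric built from the flat metric, the connection, and the fiber length. Let $\|f\|_\Lip$ be the supremum norm plus the Lipschitz constant.

\begin{theorem}\label{thm:power}
Let $C\to M$ be as in Theorem \ref{thm:main}. There is $\alpha>0$ such that for almost every $\theta$ there is $K>0$ with the following property. For all $c,\lambda\in\R$, all $T\geq1$, every Lipschitz $f\in L^2_*(C)$, and every $z\in C$ with non-singular forward orbit,
\begin{equation}\label{eq:twisted}
\left|\int_0^Te^{-i\lambda t}f(\Phi^{\theta,c}_tz)\,dt\right|\le K\|f\|_\Lip\,T^{1-\alpha}.
\end{equation}
The spectral measure of $f$ is $2\alpha$-H\"older, and for every $g\in L^2(C)$,
\[
\frac1T\int_0^T\big|\langle f\circ\Phi^{\theta,c}_t,g\rangle\big|^2\,dt\le K\|f\|_\Lip^2\|g\|_2^2\,T^{-2\alpha}.
\]
\end{theorem}

Athreya and Forni \cite{AF} proved that on every translation surface, in almost every direction, ergodic averages of $H^1$ functions converge at a polynomial rate along all non-singular orbits. Apply this to the fiber average of a function, and \eqref{eq:twisted} to the remainder. This answers the question in \cite[\S3]{AAF} on the speed of convergence:

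\begin{corollary}
For almost every $\theta$ and every $c$, ergodic averages of Lipschitz functions on $C$ converge at a polynomial rate, uniformly over non-singular orbits of $\Phi^{\theta,c}$.
\end{corollary}

\paragraph*{\bf Earlier work}
The closest results concern cocycles over rotations. Iwanik \cite{Iw} showed that piecewise smooth cocycles with non-zero mean derivative give continuous spectrum. He also showed that linear cocycles of non-integer slope give singular spectrum over well approximable rotations; see also \cite{ILM}. Theorem \ref{thm:weak} is an analogue of the first result, and its proof uses towers of definite area as in Katok \cite{Ka}.

Power savings are known for Heisenberg nilflows \cite{FF} and for twisted integrals on typical translation surfaces \cite{Fo}. Singular spectrum is known for typical minimal locally Hamiltonian flows \cite{FKU}. The angular Fourier inequality in \S\ref{sec:flat} is the one used in \cite{OAI} for irrational billiards, where it builds on work of Forni and Moll.

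Our proof of Theorem \ref{thm:main} keeps the jump terms and turns them into an obstruction. Curvature makes their sum a Fourier transform in the direction of the flow. Decay in most nearby directions therefore forces the integrand to vanish. Near a periodic surface, this implies that the function does not distinguish the sheets at any cone point.\\

\paragraph*{\bf Organization}
In \S\ref{sec:bundles} we fix notation and give the counterexample. Theorems \ref{thm:weak} and \ref{thm:power} are proved in \S\ref{sec:weak} and \S\ref{sec:power}. The analysis of the jumps is in \S\ref{sec:renorm}. In \S\ref{sec:flat} we prove a result on flat bundles that is needed only for torus covers. Theorem \ref{thm:main} is proved in \S\ref{sec:spectral}.

\section{Heisenberg translation bundles}\label{sec:bundles}

We reduce to one Fourier mode at a time, and collect the formulas and the results from Teichm\"uller dynamics that we use. Throughout, $\omega=dx+i\,dy$, the area is $A$, the set of zeros is $\Sigma$, and $e_\theta=(\cos\theta,\sin\theta)$.

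\subsection{Fourier modes.}
A \textit{bundle of strength $B$} is a Hermitian line bundle $L\to M$ with a unitary connection of curvature form $iB\eta$. For $v\in\R^2$ define a unitary operator $U_v$ on $L^2(M,L)$ as follows: $U_vf(q)$ is the parallel transport of $f(q+v)$ back to $q$ along the straight segment.

By \cite[\S6]{AAF}, $E_n=L^2(M,L)$ for a bundle of strength $B$ with $|B|=|n|/\hbar$, and $\Phi^{\theta,c}_t$ acts on $E_n$ as $e^{2\pi inct}U_{te_\theta}$. Thus $c$ only translates the spectrum. From now on $n\ne0$. When studying one direction we rotate it to the vertical.\\

\paragraph*{\bf The standard frame}
Let $\tM$ be the universal cover of the closed surface $M$, with deck group $\Gamma$ and developing map $D=(x,y)\colon\tM\to\R^2$. Over $\tM$ there is a unitary frame in which $\nabla=d+iBx\,dy$. A section $f$ becomes a function $\tilde f$, we have $\nabla_x=\partial_x$, and along regular segments
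\begin{equation}\label{eq:U}
\widetilde{U_{(a,b)}f}(x,y)=e^{iBb(x+a/2)}\,\tilde f(x+a,y+b).
\end{equation}
If $\gamma\in\Gamma$ has period $(x_\gamma,y_\gamma)$, there is a constant $\chi_\gamma$ of modulus one such that
\begin{equation}\label{eq:deck}
\tilde f(\gamma q)=\chi_\gamma e^{-iBx_\gamma y(q)}\tilde f(q).
\end{equation}
Hence $\chi_{\gamma\gamma'}=\chi_\gamma\chi_{\gamma'}e^{-iBx_\gamma y_{\gamma'}}$. For a commutator this gives
\begin{equation}\label{eq:comm}
\chi_{[\gamma,\gamma']}=e^{-iB(x_\gamma y_{\gamma'}-x_{\gamma'}y_\gamma)}.
\end{equation}
On a vertical cylinder of circumference $\ell$, formulas \eqref{eq:U} and \eqref{eq:deck} give
\begin{equation}\label{eq:cyl}
U_{(0,\ell)}f=e^{i(B\ell x+\mathrm{const})}f.
\end{equation}
So the vertical flow has absolutely continuous spectrum on sections supported there.

\begin{definition}\label{def:nil}
Let $\Lambda\subseteq\R^2$ be the group of periods. If $\Lambda$ is a lattice, $D$ induces a branched cover $\pi\colon M\to\T:=\R^2/\Lambda$. Suppose moreover that $L\cong\pi^*L_0$, as a Hermitian bundle with connection, for a bundle $L_0$ of strength $B$ over $\T$. Then set $N(L):=\pi^*L^2(\T,L_0)$. In all other cases set $N(L):=0$. The space $\cN$ is the direct sum of the spaces $N(L)\subseteq E_n$ over $n\neq0$.
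\end{definition}

Since $\Gamma\to\Lambda$ is onto, $L_0$ is unique, and the isomorphism is unique up to a constant. The space $N(L)$ is invariant under every $U_v$, and on it these operators satisfy the Weyl relations. By the Stone--von Neumann theorem, every direction has Lebesgue spectrum on $N(L)$. In genus at least two $\deg\pi\ge2$, so $N(L)\ne L^2(M,L)$.

\begin{example}\label{ex:slit}
Glue two tori along a short vertical slit, with total area $2\pi\hbar$. Let the first torus have area $a<\pi\hbar/4$ and irrational vertical direction. Take any Heisenberg bundle and $n=1$.

The vertical flow preserves the first torus. Its return map to a closed geodesic disjoint from the slit is an irrational rotation of $\R/\Z$, with constant return time $h$. Frame $L$ along the geodesic with constant connection coefficient. By the curvature relation, transport during one return multiplies by $e^{i\varphi(x)}$, where $\varphi(x)=\pm Ba\{x\}+\mathrm{const}$. The only jump is at the orbit containing the slit.

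Let $q$ be a denominator of the rotation number. The Denjoy--Koksma inequality shows that the $q$-th Birkhoff sum of $\varphi$ is within $2|B|a<\pi/2$ of a constant. Let $f$ be the frame transported for times in $[0,h)$, extended by zero to the second torus. Then
\[
|\langle U_{(0,qh)}f,f\rangle|\ge\cos(2Ba)\,\|f\|^2 .
\]
So this flow is not relatively mixing.
\end{example}

\subsection{Renormalization.}\label{sec:marking}
The action of $g\in SL(2,\R)$ changes the charts of $M$, but not $\eta$, $L$, or $L^2(M,L)$. The operator $U_v$ of $M$ is the operator $U_{gv}$ of $gM$. Let $g_T=\mathrm{diag}(T,1/T)$, and let $r_\theta$ rotate $e_\theta$ to the vertical.

\begin{theorem}\label{thm:input}
Let $M$ have genus at least two, and let $\cM$ be the closure of its $SL(2,\R)$-orbit in its stratum.
\begin{enumerate}
\item \cite{EMM} Locally in period coordinates, $\cM$ is a finite union of branches, each cut out by the area and by real linear equations. It is the support of an ergodic invariant probability measure $\nu$ that is in the Lebesgue class on each branch.
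\item \cite{CE} For almost every $\theta$, the ray $\tau\mapsto g_{e^\tau}r_\theta M$ equidistributes for $\nu$.
\item \cite{SW} The set $\cM$ contains a \emph{vertically periodic} surface, that is, one on which every vertical separatrix is a saddle connection.
\end{enumerate}
\end{theorem}

We call the directions in (2) \textit{generic}. Their rays accumulate at every point of $\cM$.\\

\paragraph*{\bf Convergent sequences}
Suppose $T_k\to\infty$ and $M_k:=g_{T_k}M\to M_\infty$ in the stratum. Triangulate $M_\infty$ by saddle connections, including all the vertical ones. For large $k$ the triangulation persists on $M_k$. This gives piecewise affine homeomorphisms $M_\infty\to M_k$ whose derivatives tend to the identity.

We use these maps to identify all the universal covers with one space $\tM$, and all the deck groups with one group $\Gamma$. The developing maps $D_k=(x_k,y_k)$ then converge locally uniformly. We write $\tilde f_k$ for a section $f$ in the standard frame of $M_k$.

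Passing from $M$ to $M_k$ divides horizontal derivatives by $T_k$. So for each $f\in L^2(M,L)$ there are smooth sections $\phi_k$, vanishing near $\Sigma$, with
\begin{equation}\label{eq:approx}
\|\phi_k-f\|_2\to0\qquad\text{and}\qquad\|\nabla_x\phi_k\|_{L^\infty(M_k)}\to0 .
\end{equation}

Finally, we fix an integer $r$, depending only on the genus, such that the first return map of a translation flow to a transverse segment exchanges at most $r$ intervals.

\section{Relative weak mixing}\label{sec:weak}

We show that curvature makes an eigenfunction oscillate across every tower of definite area, however thin. This contradicts measurability.

\begin{proof}[Proof of Theorem \ref{thm:weak}]
The two formulations are equivalent by Wiener's lemma. It suffices to exclude a non-zero $u\in L^2(M,L)$ with $U_{(0,t)}u=e^{i\lambda t}u$.

The surface is a finite union of vertical cylinders and minimal components, and $u$ vanishes on the cylinders by \eqref{eq:cyl}. So we may assume that $u$ is supported on one minimal component and has norm one.

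Returns to a short horizontal segment divide this component into at most $r$ rectangles. One of them, $R=[0,w]\times[0,h]$, satisfies $\int_R|u|^2\geq1/r$. Its area $wh$ is therefore bounded below in terms of $u$, while $w\to0$ as the segment shrinks. Approximating $u$ by smooth sections shows that, in the standard frame, $u$ is within $o(1)$ in $L^2(R)$ of a function of $y$.

On the other hand, \eqref{eq:U} gives $u=b(x)e^{i(\lambda-Bx)y}$ on $R$. Write $\sinc z=\sin z/z$. By Cauchy--Schwarz, the projection of $u$ to functions of $y$ has squared norm
\begin{multline*}
\frac1w\iint b(x)\overline{b(x')}\int_0^he^{-iB(x-x')y}\,dy\,dx\,dx'\\
\le\|u\|_{L^2(R)}^2\left(\int_0^1\!\!\int_0^1\sinc^2\frac{Bwh(s-s')}{2}\,ds\,ds'\right)^{1/2}.
\end{multline*}
The last factor is bounded away from $1$, because $wh$ stays in a compact subset of $(0,\infty)$. This is a contradiction.
\end{proof}

\section{Twisted ergodic integrals}\label{sec:power}

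We now make the oscillation quantitative. Successive horizontal translates of a vertical segment carry the same function modulated at different frequencies, so their integrals cannot all be large.

\subsection{Gain at one scale.}
Fix $\lambda\in\R$ and a section $\phi$ of $L$ that is bounded by $1$ and $1$-Lipschitz along horizontal segments. For a regular vertical segment $\sigma$, let $I(\sigma)=|\int_\sigma e^{-i\lambda y}\phi\,dy|$, computed in a frame parallel along $\sigma$. Set
\[
\rho(T):=T^{-1}\sup_{|\sigma|\le T}I(\sigma)\le1 .
\]
Cutting segments gives $\rho(T')\le2\rho(T)$ for $T'\ge T$.

Fix $\epsilon>0$. Call $T$ \textit{good} if $g_{T/\epsilon}M$ has no essential closed curve of length at most $2\epsilon$. Then a vertical segment of $M$ of length at most $T$ is embedded, and any horizontal segment joining two of its points has length at least $\epsilon^2/T$.

\begin{lemma}\label{lem:gain}
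There are $\beta\in(0,1/7]$ and, for each $n\neq 0$, a number $Q$ with $2\le Q=O(|n|^3)$, such that
\[
\rho(T)\le Q^{-\beta}\rho(\ell)+O(|n|/T)\qquad\text{whenever $T$ is good and }0<\ell\le T/Q .
\]
The constants depend only on the genus, $A$, $\hbar$, and $\epsilon$.
\end{lemma}

\begin{proof}
Let $|\sigma|\le T$, and let $S$ be the first return map of the horizontal flow to $\sigma$. Given $J\geq2$, divide $\sigma$ into at most $rJ$ intervals $P$ on each of which the first $J-1$ returns are regular. Let $0=x_0<\dots<x_{J-1}$ be the successive return distances of $P$. Their gaps are at least $\epsilon^2/T$, and $\sum_P|P|x_j\le JA$. For each $j$ the intervals $S^jP$ partition $\sigma$, so
\[
I(\sigma)\le\frac1J\sum_{j}\sum_PI(S^jP).
\]
Use the standard frame with $P$ on the axis $x=0$, and put $h(y)=e^{-i\lambda y}\phi(0,y)$. Then
\[
I(S^jP)\le\left|\int_Pe^{iBx_jy}h(y)\,dy\right|+x_j|P|.
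\]

Cut $P$ into pieces of length $\ell$ and a shorter remainder. Let $h_0$ equal the mean of $h$ on each full piece, and zero on the remainder. Then $|h_0|\le\rho(\ell)$, and $h-h_0$ has a primitive bounded by $2\ell\rho(\ell)$. Integrating by parts, replacing $h$ by $h_0$ costs at most $2\ell\rho(\ell)(1+|B|x_j|P|)$.

Let $G_P$ be the Gram matrix of the $J$ functions $e^{iBx_jy}$ in $L^2(P)$. We have
\[
\sum_j\left|\int_Pe^{iBx_jy}h_0\,dy\right|^2\le\|G_P\|\,\rho(\ell)^2|P|.
\]
Combining these estimates with Cauchy--Schwarz gives
\begin{equation}\label{eq:gram}
I(\sigma)\le\rho(\ell)\sum_P\left(\frac{|P|\,\|G_P\|}{J}\right)^{1/2}+\frac{2J(r+|B|A)}{Q}\,\rho(\ell)T+JA .
\end{equation}

Suppose first that $|B|$ is large. For $\delta$-separated frequencies, the Montgomery--Vaughan inequality \cite{MV} states that $\|G_P\|\le|P|+2\pi/\delta$. Here $\delta=|B|\epsilon^2/T$, so the sum in \eqref{eq:gram} is at most
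\[
T\left(\frac1J+\frac{2\pi r}{|B|\epsilon^2}\right)^{1/2}.
\]
Take $J=\lceil|B|\rceil$ and $Q=|B|^3$. The coefficient of $\rho(\ell)T$ in \eqref{eq:gram} is then $O(|B|^{-1/2})$, which is at most $Q^{-1/7}$ for all but finitely many $n$.

For the remaining $n$ take $J=2$, so that $\|G_P\|=|P|\,(1+|\sinc(Bx_1|P|/2)|)$. Either $|\sigma|\le T/2$, or some $P$ has length at least $T/4r$. In the latter case $|B|x_1|P|\ge\epsilon^2/(4r\hbar)$ for that $P$. In both cases the sum in \eqref{eq:gram} is at most $(1-2\delta_0)T$ for a constant $\delta_0>0$. A large constant $Q$ makes the total coefficient at most $1-\delta_0$. Finally choose $\beta$ with $Q^{-\beta}\ge1-\delta_0$.
\end{proof}

\subsection{Iteration.}

\begin{proof}[Proof of Theorem \ref{thm:power}]
Choose $\epsilon$ so that the surfaces with no essential closed curve of length at most $2\epsilon$ have $\nu$-measure greater than $9/10$. Let the vertical direction be generic.

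For large $T$, the good scales in $[\sqrt T,T]$ have logarithmic measure at least $\frac14\log T$. A maximal family $T_1<\dots<T_m$ of them with $T_{j+1}\ge QT_j$ therefore has $m\ge\log T/(8\log Q)$. Lemma \ref{lem:gain} gives, uniformly in $n$ and $\lambda$,
\[
\rho(T)\le2\rho(T_m)\le2Q^{-\beta(m-1)}+O(|n|T^{-1/2})=O(|n|T^{-\beta/8}).
\]

Now let $f\in L^2_*(C)$ with $\|f\|_\Lip\le1$. The estimate applies to each Fourier coefficient of $f$, and $c$ only shifts $\lambda$. The Fej\'er mean of $f$ of order $N$ along the fibers is uniformly within $O(N^{-1}\log N)$ of $f$. So the left side of \eqref{eq:twisted} is
\[
O\big(T\,(N^2T^{-\beta/8}+N^{-1}\log N)\big).
\]
Taking $N$ of size $T^{\beta/24}$ proves \eqref{eq:twisted} with $\alpha=\beta/32$.

By the spectral theorem, \eqref{eq:twisted} implies that the spectral measure $\sigma_f$ gives mass $O(T^{-2\alpha})$ to every interval of length $1/T$. Partition $\R$ into such intervals $\Delta$. The quantitative form of Wiener's lemma bounds the mean square of the correlation over $[0,T]$ by a constant times
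\[
\sum_\Delta|\sigma_{f,g}|(\Delta)^2\le\sum_\Delta\sigma_f(\Delta)\sigma_g(\Delta)=O(T^{-2\alpha}\|g\|_2^2).\qedhere
\]
\end{proof}

\section{Renormalization of correlations}\label{sec:renorm}

This section contains the main step towards Theorem \ref{thm:main}. Say that $f\in L^2(M,L)$ \textit{decays} in direction $\theta$ if $\langle U_{te_\theta}f,f\rangle\to0$ as $t\to\infty$. We show that, after renormalization, such a section is asymptotically pulled back from the plane by the developing map.

\subsection{Nearby directions.}

\begin{lemma}\label{lem:density}
Almost every direction, once rotated to the vertical, has the following property. Let $f$ decay in this direction, let $T_k\to\infty$, and let $t_k\to t>0$. Then the functions
\[
\kappa\mapsto\langle U_{(\kappa t_k,t_k)}f,f\rangle,\qquad\text{computed on }g_{T_k}M,
\]
tend to zero in measure on bounded intervals.
\end{lemma}

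\begin{proof}
Let $(\psi_j)$ be a sequence of continuous sections that is dense in the unit sphere. For positive integers $j,m,s$, let $\Theta(j,m,s)$ be the closed set of $\theta$ such that $|\langle U_{te_\theta}\psi_j,\psi_j\rangle|\le1/m$ for all $t\ge s$. Almost every $\theta$ is a Lebesgue density point of each of these sets that contains it.

Fix such a $\theta$, a unit vector $f$ decaying in direction $\theta$, and $m$. Choose $j$ with $\|\psi_j-f\|<1/(4m)$. Then $\theta\in\Theta(j,m,s)$ for some $s$. In every direction of this set, the correlations of $f$ are at most $2/m$ after time $s$.

The vector $(\kappa t_k,t_k)$ on $g_{T_k}M$ is the vector $T_kt_k\,(\kappa T_k^{-2},1)$ on $M$. Its length tends to infinity. By density, its direction lies in $\Theta(j,m,s)$ for all $\kappa$ in a given bounded interval outside a set of measure $o(1)$.
\end{proof}

\subsection{The jumps at the cone points.}
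We use the notation of \S\ref{sec:marking}.

\begin{proposition}\label{prop:key}
Suppose that the vertical direction is as in Lemma \ref{lem:density}, that $f$ decays in this direction, and that $M_k=g_{T_k}M$ converges to a vertically periodic surface $M_\infty$. Then there are functions $F_k$ on $\R$ such that
\[
\tilde f_k-F_k\circ y_k\longrightarrow0\qquad\text{in }L^2_{\mathrm{loc}}(\tM).
\]
\end{proposition}

\begin{proof}
Take $\phi_k$ as in \eqref{eq:approx}. The conclusion of Lemma \ref{lem:density} also holds with $\phi_k$ in place of $f$. We often omit the index $k$. For sequences of functions on $\R$, write $F\simeq F'$ on an interval if $F-F'\to0$ in $L^2$ on each bounded subinterval. Put $\tau_\ell F(y)=F(y+\ell)$.

\smallskip
\noindent\textit{Step 1: Strips.}
A \textit{strip} is the closure in $\tM$ of a lift of a maximal open vertical cylinder of $M_\infty$. On a strip $S$, the derivative of $D_k\circ D_\infty^{-1}$ tends uniformly to the identity. So for large $k$, the map $D_k$ sends $S$ homeomorphically onto the region between two graphs over the $y$-axis, whose slopes tend to zero.

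Let $F_S(y)$ be the value of $\tilde\phi_k$ at the point of the core line of $S$ where $y_k=y$. By \eqref{eq:approx},
\begin{equation}\label{eq:strip}
\sup_S|\tilde\phi_k-F_S\circ y_k|\to0 .
\end{equation}
Since $|\phi_k|^2\to|f|^2$ in $L^1(M)$, the functions $|F_S|^2$ are uniformly integrable on bounded intervals. In particular, moving the endpoints of an interval by $o(1)$ does not affect the relation $\simeq$.

By \eqref{eq:deck},
\begin{equation}\label{eq:equiv}
F_{\gamma S}(y+y_\gamma)=\chi_\gamma e^{-iBx_\gamma y}F_S(y).
\end{equation}
If $\gamma$ is the upward generator of the stabilizer of $S$, then $x_\gamma\to0$ and $\ell_S:=y_\gamma$ tends to the circumference. Thus
\begin{equation}\label{eq:period}
(\tau_{\ell_S}-\chi_S)F_S\simeq0\quad\text{on }\R,\qquad\text{where }|\chi_S|=1 .
\end{equation}
It suffices to prove that $F_S\simeq F_{S'}$ on $\R$ for all strips $S$ and $S'$.

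Choose a lift $p\in\tM$ of each zero, and write $D_k(p)=(x_p,y_p)$. If the cone angle is $2\pi m$, then $2m$ strips meet at $p$, each in an angle $\pi$. List them counterclockwise as $S_1^+,S_1^-,\dots,S_m^+,S_m^-$, where $S_i^+$ lies to the right of $p$ and $S_i^-$ to the left. Indices are taken modulo $m$. Then $S_i^+$ and $S_i^-$ share a saddle connection going up from $p$, while $S_i^-$ and $S_{i+1}^+$ share one going down. Set
\[
F^\pm_{p,i}(y):=e^{iBx_py}F_{S_i^\pm}(y_p+y).
\]
These are the strip functions in the standard frame centered at $p$. They satisfy relations of the form \eqref{eq:period}. Define
\[
H(a,b):=\sum_{p}\sum_{i}\big(F^+_{p,i+1}(b)-F^+_{p,i}(b)\big)\,\overline{F^-_{p,i}(a)} .
\]

\smallskip
\noindent\textit{Step 2: The jump formula.}
Let $t_k\to t>0$. Choose $\kappa_0>0$ such that $4\kappa_0t$ is less than the width of every cylinder. Let $\kappa\in[\kappa_0,2\kappa_0]$ and $v=(\kappa t_k,t_k)$. For large $k$, the segments with vector $v$ that leave $p$ lie in the strips $S_i^+$, and those that arrive at $p$ lie in the strips $S_i^-$. None of them meets another zero.

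The function $G=U_v\phi_k\cdot\overline{\phi_k}$ on $M_k$ is smooth off the arriving segments. By \eqref{eq:U} and \eqref{eq:approx}, it satisfies $\partial_xG=iBt_kG+o(1)$ in $L^1$. The divergence theorem gives
\[
iBt_k\langle U_v\phi_k,\phi_k\rangle=\sum_{p,i}\int\big(G^{\mathrm{left}}-G^{\mathrm{right}}\big)\,dy+o(1),
\]
where the integrals are along the arriving segments.

Center the coordinates at $p$, and consider the point $(\kappa a,a)$ of the segment in $S_i^-$, where $-t_k<a<0$. Orbits starting just to its left pass into $S_i^+$, and orbits starting just to its right pass into $S_{i+1}^+$. In the limit both end at height $a+t_k$. By \eqref{eq:U}, both carry the phase $e^{iB\kappa t_k(a+t_k/2)}$. Using \eqref{eq:strip} we obtain, uniformly in $\kappa$,
\begin{equation}\label{eq:jump}
iBt_k\langle U_v\phi_k,\phi_k\rangle=-e^{iB\kappa t_k^2/2}\int_{-t_k}^0e^{iB\kappa t_ka}H(a,a+t_k)\,da+o(1).
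\end{equation}

\smallskip
\noindent\textit{Step 3: Varying the direction.}
The functions $h_k(a)=H(a,a+t_k)\mathbf 1_{(-t_k,0)}(a)$ do not depend on $\kappa$, and they are uniformly integrable. Let $h$ be a weak limit in $L^1$ of a subsequence. By \eqref{eq:jump} and Lemma \ref{lem:density}, the Fourier transform of $h$ vanishes on an interval. This is where $B\ne0$ is used. Since $h$ has compact support, $h=0$. Hence $h_k\to0$ weakly.

For $b_0\in\R$, let $\mathrm P(b_0)$ be the following assertion: for every convergent sequence $t_k\to t$ and every compact interval $I\subset(-\infty,0)$ with $I+t\subset(b_0,\infty)$,
\[
\int_IH(a,a+t_k)\,da\to0 .
\]
We have just proved $\mathrm P(0)$.

\smallskip
\noindent\textit{Step 4: Continuing backwards.}
Each $F^+_{p,i}$ is annihilated, up to $\simeq$, by an operator $\tau_\ell-\chi$. These operators commute, so their product annihilates all the $F^+_{p,i}$. Its constant term has modulus one.

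Expanding the product writes $H(a,a+t_k)$, up to an error tending to zero in $L^1_{\mathrm{loc}}(da)$, as a finite combination of functions $H(a,a+t_k+s_k)$. The coefficients have modulus one. Each sequence $s_k$ converges to a limit at least $\ell_{\min}$, the least circumference of a cylinder.

So $\mathrm P(b_0)$ implies $\mathrm P(b_0-\ell_{\min})$, and $\mathrm P(b_0)$ holds for every $b_0$. Taking $t_k=0$ and using uniform integrability at the endpoint, we get
\begin{equation}\label{eq:diag}
\int_{-s}^0H(y,y)\,dy\to0\qquad\text{for every }s>0 .
\end{equation}

\smallskip
\noindent\textit{Step 5: Positivity.}
Let $\delta>0$ be less than the length of every vertical saddle connection of $M_\infty$. We prove the following for $s=0,\delta,2\delta,\dots$: at every lift $p$ of a zero, all strips through $p$ have functions that agree, up to $\simeq$, on $[y_p-s,y_p]$. This is vacuous for $s=0$. By \eqref{eq:equiv} it is enough to check it at the chosen lifts.

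Assume it for $s$. The strips $S_i^-$ and $S_{i+1}^+$ share a saddle connection from $p$ down to a vertex $p'$. Their functions agree on $[y_{p'},y_p]$ by \eqref{eq:strip}, and on $[y_{p'}-s,y_{p'}]$ by the hypothesis at $p'$. Hence $F^-_{p,i}\simeq F^+_{p,i+1}$ on $[-s-\delta,0]$. Substituting this in the definition of $H$ gives
\[
\re\int_{-s-\delta}^0H(y,y)\,dy=\frac12\sum_{p,i}\int_{-s-\delta}^0|F^+_{p,i+1}-F^+_{p,i}|^2\,dy+o(1).
\]
By \eqref{eq:diag}, all the $F^+_{p,i}$ at a given $p$ agree on this interval, and then so do all the $F^-_{p,i}$. This completes the induction.

Thus, if $S$ and $S'$ share a vertex, $F_S\simeq F_{S'}$ on a lower half-line. The difference is annihilated, up to $\simeq$, by $(\tau_{\ell_S}-\chi_S)(\tau_{\ell_{S'}}-\chi_{S'})$. This propagates the relation upwards to all of $\R$. Any two strips are joined by a finite chain of strips sharing vertices, which finishes the proof.
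\end{proof}

\section{Flat bundles}\label{sec:flat}

Over torus covers we need a version of the ergodicity theorem of Kerckhoff, Masur, and Smillie with coefficients in a flat bundle. It parallels the transverse rigidity statement of \cite{OAI}.

\begin{proposition}\label{prop:flat}
Let $\Xi$ be a flat Hermitian line bundle over a closed connected translation surface $M$ of genus at least two. For almost every $\theta$, every $L^2$ section of $\Xi$ that is invariant under transport in direction $\theta$ is parallel.
\end{proposition}

\begin{proof}
If the holonomy is trivial, this is ergodicity in almost every direction \cite{KMS}. Otherwise there is $\lambda_1>0$ with $\|\nabla s\|^2\ge\lambda_1\|s\|^2$ for all $s\in H^1(M,\Xi)$. We show that for almost every $\theta$ there is no non-zero invariant section. Give the circle of directions its probability measure, and put
\[
\mathcal E_{T,\theta}(s):=T^2\|\nabla_{e_\theta}s\|^2+T^{-2}\|\nabla_{e_{\theta+\pi/2}}s\|^2 .
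\]
This is the Dirichlet energy of $s$ on $g_Tr_\theta M$.

\smallskip
\noindent\textit{Step 1: Few directions carry sections of low energy.}
Let $\theta\mapsto s_\theta$ be a square-integrable map into $H^1$, with Fourier coefficients $v_j$. Put $\partial=\frac12(\nabla_x-i\nabla_y)$ and $\bar\partial=\frac12(\nabla_x+i\nabla_y)$. The $j$-th Fourier coefficients of $\nabla_{e_\theta}s_\theta$ and of $-i\nabla_{e_{\theta+\pi/2}}s_\theta$ are
\[
\partial v_{j-1}+\bar\partial v_{j+1}\qquad\text{and}\qquad\partial v_{j-1}-\bar\partial v_{j+1}.
\]
By flatness and Stokes' theorem, $\|\partial v\|^2=\|\bar\partial v\|^2=\frac14\|\nabla v\|^2$. So the real part of the inner product of these two coefficients is $\frac14(\|\nabla v_{j-1}\|^2-\|\nabla v_{j+1}\|^2)$. Summing over $j\ge1$ and applying Cauchy--Schwarz gives
\begin{equation}\label{eq:energy}
\|\nabla v_0\|^2\le2\int\mathcal E_{T,\theta}(s_\theta)\,d\theta .
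\end{equation}

Fix a unit vector $u_0\in L^2$ and $\epsilon>0$. Let $\Theta_T$ be the set of $\theta$ for which some $s\in H^1$ satisfies $\|s-u_0\|<1/2$ and $\mathcal E_{T,\theta}(s)<\epsilon$. This condition is open in $(T,\theta)$. Choose such sections $s_\theta$ measurably from a countable dense set, and put $s_\theta=0$ off $\Theta_T$. Then $\|v_0\|\ge\re\langle v_0,u_0\rangle\ge|\Theta_T|/2$. So \eqref{eq:energy} yields
\begin{equation}\label{eq:few}
|\Theta_T|\le8\epsilon/\lambda_1\qquad\text{for every }T .
\end{equation}

\smallskip
\noindent\textit{Step 2: Invariant sections are limits of sections of low energy.}
Let $u$ be vertically invariant, and suppose $T_k\to\infty$ and $M_k=g_{T_k}M\to M_\infty$. Cover $M_\infty$ by finitely many small discs, take a Lipschitz partition of unity $(\xi_j)$ subordinate to them, and carry both to $M_k$.

On a rectangle of fixed size in $M_k$, in a parallel frame, $u$ is a function of $x$. By \eqref{eq:approx} it is also within $o(1)$ in $L^2$ of a function of $y$. So it is within $o(1)$ of a constant. Chain overlapping rectangles, and use the integrability of $|u|^2$ to discard small neighborhoods of the zeros. This gives a parallel section $u_j$ on the $j$-th disc with $u_j-u\to0$ in $L^2$ there.

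The section $s=\sum\xi_ju_j$ tends to $u$ in $L^2$. Its gradient on $M_k$ is $\sum d\xi_j\,(u_j-u)$, which tends to zero in $L^2$.

\smallskip
\noindent\textit{Step 3: Conclusion.}
Let $\mathcal K\subseteq\cM$ be compact, with interior of $\nu$-measure greater than $1/2$. Suppose that $\theta$ is generic and has an invariant unit section within $1/4$ of $u_0$. By Step 2 and compactness, $\theta\in\Theta_T$ for all large $T$ with $g_Tr_\theta M\in\mathcal K$. Hence
\[
\liminf_{R\to\infty}\frac1R\int_0^R\mathbf 1_{\Theta_{e^\tau}}(\theta)\,d\tau\ge\frac12 .
\]
By Fatou's lemma and \eqref{eq:few}, these $\theta$ have outer measure at most $16\epsilon/\lambda_1$. Let $\epsilon\to0$, and let $u_0$ range over a countable dense subset of the unit sphere.
\end{proof}

\section{Spectral theory}\label{sec:spectral}

We now identify the decaying sections and deduce Theorem \ref{thm:main}. Throughout, $M$ has genus at least two and $L$ has strength $B\neq0$.

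\subsection{Surfaces that do not cover a torus.}
Call a surface \textit{integral} if $B\,v\wedge w\in2\pi\Z$ for all periods $v$ and $w$. Equivalently, the bivector $[dx]\wedge[dy]$ lies in the lattice $\frac{2\pi}{B}\bigwedge^2H^1(M;\Z)$. This condition is closed and $SL(2,\R)$-invariant. The periods of an integral surface form a lattice, since wedging with two independent periods embeds them in a discrete set.

\begin{lemma}\label{lem:nonint}
If $\Lambda$ is not a lattice, then $\cM$ contains a vertically periodic surface that is not integral.
\end{lemma}

\begin{proof}
Let $M_0\in\cM$ be vertically periodic, and assume that it is integral. A branch of $\cM$ at $M_0$ consists of the nearby pairs $([dx],[dy])\in V\times V$ of area $A$, for a subspace $V\subseteq H^1(M,\Sigma;\R)$. Let $V'$ be the image of $V$ in absolute cohomology.

Suppose $\dim V'=2$. Then the area determines the bivector, so the whole branch is integral. By ergodicity and closedness all of $\cM$ is integral, including $M$. This contradicts the hypothesis.

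So $\dim V'\ge3$. There is then $\zeta\in V$ whose absolute class has zero cup product with $[dx]$ and is not a multiple of $[dx]$. Replace $[dy]$ by $[dy]+s\zeta$ for small $s\ne0$. This preserves the area and keeps every vertical saddle connection vertical. It moves the bivector by a small non-zero amount, hence off the lattice.
\end{proof}

\begin{proposition}\label{prop:noncover}
If $\Lambda$ is not a lattice, then in almost every direction no non-zero section of $L$ decays.
\end{proposition}

\begin{proof}
Let the vertical direction be generic and as in Lemma \ref{lem:density}. Suppose $f\neq0$ decays. Choose $T_k\to\infty$ so that $M_k$ converges to the surface $M_\infty$ of Lemma \ref{lem:nonint}.

If $\gamma\in\Gamma$ is a commutator, then $y_k\circ\gamma=y_k$ and $\tilde f_k\circ\gamma=\chi_\gamma\tilde f_k$, where $\chi_\gamma$ depends on $k$. Proposition \ref{prop:key} gives $(\chi_\gamma-1)\tilde f_k\to0$ on a fundamental domain. The norm of $\tilde f_k$ there is $\|f\|$, so $\chi_\gamma\to1$. By \eqref{eq:comm}, $M_\infty$ is integral, which is a contradiction.
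\end{proof}

\subsection{Torus covers.}
Now let $\Lambda$ be a lattice, with associated cover $\pi\colon M\to\T$. Let $M'$ be the normalized fiber product $M\times_\T M$. It is a finite union of closed translation surfaces covering $M$. The bundle $\Xi$ over $M'$ with fibers $L_q\otimes\overline{L_{q'}}=\mathrm{Hom}(L_{q'},L_q)$ is flat.

\begin{proposition}\label{prop:cover}
In almost every direction, every decaying section of $L$ lies in $N(L)$.
\end{proposition}

\begin{proof}
Assume that the vertical direction is generic, ergodic on $M$, and as in Lemma \ref{lem:density}. Assume also that it is as in Proposition \ref{prop:flat} for each component of $M'$. Let $f\ne0$ decay. Choose $T_k\to\infty$ so that $M_k$ converges to a vertically periodic surface, and apply Proposition \ref{prop:key}.

\smallskip
\noindent\textit{Step 1: For each $t$, the function $G_t=U_{(0,t)}f\cdot\bar f$ is constant on almost every fiber of $\pi$.}
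The wedge product of periods on $M_k$ is an alternating form on $\Gamma$. It takes values in a fixed discrete group and it converges, so it is eventually constant. Its radical is the kernel of the period map, which is therefore eventually constant too.

Consequently the period lattice of $M_k$ is generated by the periods of two fixed elements of $\Gamma$, and these periods converge to a basis of $\R^2$. So there is a compact set in $\tM$ such that, for all large $k$, any two points in a fiber of $\pi$ have lifts in this set with the same image under $D_k$.

On $M_k$ the lift of $G_t$ is
\[
e^{iBx_kt/T_k}\,F_k(y_k+t/T_k)\,\overline{F_k(y_k)}+o(1)\qquad\text{in }L^1_{\mathrm{loc}}(\tM).
\]
The main term is a function of $D_k$. Thus $\int_{M'}|G_t(q)-G_t(q')|$ tends to zero. It does not depend on $k$, so it vanishes.

\smallskip
\noindent\textit{Step 2: Descent to the punctured torus.}
Taking $t=0$ shows that $|f|$ is a function on $\T$. Let $Z\subseteq\T$ be the set where it is non-zero, and let $|Z|>0$ be its normalized measure. Define a section of $\Xi$ by $u(q,q')=f(q)\otimes\overline{f(q')}/|f|^2$ over $Z$, and by $u=0$ elsewhere. By Step 1, over a point $z\in\T$,
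\[
U_{(0,t)}u\cdot\bar u=\mathbf 1_Z(z)\,\mathbf 1_Z(z+(0,t)).
\]
Let $s$ be $|Z|^{-1}$ times the limit in $L^2$ of the ergodic averages of $u$. The flow on $\T$ is ergodic, so $s=u$ over $Z$. By Proposition \ref{prop:flat}, $s$ is parallel. Since $Z$ has positive measure, $|s|=1$ on every component of $M'$. Moreover $s(q,q')f(q')=f(q)$ almost everywhere.

For $z\in\T\setminus\pi(\Sigma)$, let $(L_0)_z$ consist of the families $(w_q)_{q\in\pi^{-1}(z)}$, with $w_q\in L_q$, such that $w_q=s(q,q')w_{q'}$ for all $q,q'$. These conditions are parallel, so they define a bundle with connection, of constant rank at most one. The rank is one because $f$ satisfies them. Thus $L_0$ has strength $B$, we have $\pi^*L_0\cong L$ over $\T\setminus\pi(\Sigma)$, and $f$ is pulled back from $L_0$.

\smallskip
\noindent\textit{Step 3: Filling the punctures.}
Let $p\in\Sigma$. Let $\varrho$ be the rotation by $2\pi$ on a cone neighborhood of $p$ in $M_k$ of fixed small radius. In the standard frame, $s(\varrho q,q)$ is a constant $\zeta_p$. Up to inversion, $\zeta_p$ is the limit of the holonomies of $L_0$ along small loops around $\pi(p)$. In particular it is independent of $k$.

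On this neighborhood $\tilde f_k\circ\varrho=\zeta_p\tilde f_k$. On the other hand $y_k\circ\varrho=y_k$, so Proposition \ref{prop:key} gives $\tilde f_k\circ\varrho-\tilde f_k\to0$ there.

The neighborhood contains a rectangle of fixed area whose height in $M$ tends to infinity. The indicator functions of these rectangles are asymptotically invariant under the vertical flow. By ergodicity they converge weakly to a positive constant. So the integral of $|f|^2$ over the neighborhood stays bounded below, and $\zeta_p=1$.

Therefore $L_0$ extends to a bundle of strength $B$ over $\T$, and the parallel isomorphism $\pi^*L_0\cong L$ extends with it. Hence $f\in N(L)$.
\end{proof}

\subsection{The spectral type.}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a direction for which Proposition \ref{prop:noncover} or Proposition \ref{prop:cover}, as appropriate, holds in every mode $n\ne0$. The spectrum on $\cN$ is Lebesgue, so (3) implies (2). The Riemann--Lebesgue lemma shows that (2) implies (1).

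Assume (1). Then $f\circ\Phi^{\theta,c}_t\to0$ weakly. Indeed, its inner product with each translate of $f$ tends to zero, and it is orthogonal to the complement of the cyclic subspace of $f$. The projections to the spaces $E_n$ commute with the flow, so each component of $f$ decays in direction $\theta$. By the two propositions, $f\in\cN$.

Finally, the invariant subspace $L^2_*(C)\ominus\cN$ contains no non-zero vector with absolutely continuous spectral measure. By Theorem \ref{thm:weak} it contains no eigenvector. Its spectrum is therefore purely singular continuous.
\end{proof}

\begin{question}
In genus at least two, is there a minimal direction in which a Heisenberg translation flow is relatively mixing?
\end{question}

\begin{thebibliography}{EMM15}

\bibitem[AAF25]{AAF} F.~Arana-Herrera, J.~Athreya, and G.~Forni, \emph{Heisenberg translation flows}, arXiv:2509.21803.

\bibitem[AF08]{AF} J.~Athreya and G.~Forni, \emph{Deviation of ergodic averages for rational polygonal billiards}, Duke Math. J. \textbf{144} (2008), 285--319.

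\bibitem[CE15]{CE} J.~Chaika and A.~Eskin, \emph{Every flat surface is Birkhoff and Oseledets generic in almost every direction}, J. Mod. Dyn. \textbf{9} (2015), 1--23.

\bibitem[EMM15]{EMM} A.~Eskin, M.~Mirzakhani, and A.~Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $SL(2,\R)$ action on moduli space}, Ann. of Math. \textbf{182} (2015), 673--721.

\bibitem[FF06]{FF} L.~Flaminio and G.~Forni, \emph{Equidistribution of nilflows and applications to theta sums}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 409--433.

\bibitem[For22]{Fo} G.~Forni, \emph{Twisted translation flows and effective weak mixing}, J. Eur. Math. Soc. \textbf{24} (2022), 4225--4276.

\bibitem[FKU25]{FKU} K.~Fr\c{a}czek, A.~Kanigowski, and C.~Ulcigrai, \emph{Singularity of the spectrum of typical minimal smooth area-preserving flows in any genus}, arXiv:2505.13193.

\bibitem[Iwa98]{Iw} A.~Iwanik, \emph{Ergodicity for piecewise smooth cocycles over toral rotations}, Fund. Math. \textbf{157} (1998), 235--244.

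\bibitem[ILM99]{ILM} A.~Iwanik, M.~Lema\'nczyk, and C.~Mauduit, \emph{Piecewise absolutely continuous cocycles over irrational rotations}, J. London Math. Soc. \textbf{59} (1999), 171--187.

\bibitem[Kat80]{Ka} A.~Katok, \emph{Interval exchange transformations and some special flows are not mixing}, Israel J. Math. \textbf{35} (1980), 301--310.

\bibitem[KMS86]{KMS} S.~Kerckhoff, H.~Masur, and J.~Smillie, \emph{Ergodicity of billiard flows and quadratic differentials}, Ann. of Math. \textbf{124} (1986), 293--311.

\bibitem[MV74]{MV} H.~L. Montgomery and R.~C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. \textbf{8} (1974), 73--82.

\bibitem[OAI26]{OAI} OpenAI, \emph{Ergodicity of triangular billiards with an irrational angle} and \emph{Weak mixing of triangular billiards with an irrational angle}, preprints, 2026, github.com/openai/math.

\bibitem[SW04]{SW} J.~Smillie and B.~Weiss, \emph{Minimal sets for flows on moduli space}, Israel J. Math. \textbf{142} (2004), 249--260.

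\end{thebibliography}

\end{document}
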